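\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}[defin]{Example}
\theoremstyle{plain}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{prob}[defin]{Problem}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\nl}{nl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cone}{cone}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\pp}{\mathbb P}

\title[Residual Ideals and Adjoint Hypersurfaces]{Residual Ideals and Multiplicities of Adjoint Hypersurfaces}
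\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N20, 52B11, 13D40, 14J70}

\begin{document}

\begin{abstract}
Br\"user and Weigert characterized the adjoint of a convex polytope, among the forms of its degree, by orders of vanishing along intersections of facet hyperplanes. We solve this interpolation problem in every degree and find both the strongest and the weakest vanishing conditions that describe its solutions. The weakest involve only the missing faces of the dual polytope. The strongest give a larger bound for the multiplicities of the adjoint along the facet arrangement, which is exact for simplicial and for general simple polytopes. For arbitrary polytopes these multiplicities are not determined by the oriented matroid. We also reduce the conditions needed for interpolation at points, and we prove a conjecture of Baumbach and Winter on rational barycentric coordinates.
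\end{abstract}
\maketitle

\section{Introduction}

Adjoint curves of polygons go back to Wachspress \cite{Wac75}, who used them as denominators of rational finite elements. Warren \cite{War96} extended the construction to polytopes of any dimension. The adjoint has since reappeared as the numerator of the canonical form of a polytope \cite{ABL17,Gae25}.

Let $P\subseteq\R^n=\{X_0=1\}\subseteq\pp^n$ be a convex polytope with $d$ facets and with the origin in its interior. Put $S=\C[X_0,\dots,X_n]$ and let $\cH_P$ be the set of facet hyperplanes of $P$. Each $H\in\cH_P$ has an equation $l_H=X_0+\sum_i a_iX_i$, and we also regard $H$ as the vertex $(a_1,\dots,a_n)$ of the polar dual $P^\circ$.

\begin{defin}
Let $\cT$ be a triangulation of $P^\circ$ without new vertices. The \emph{adjoint} of $P$ is the form
\[
\adj_P=\sum_{\sigma\in\cT}\vol(\sigma)\prod_{H\notin\sigma}l_H
\]
of degree $d-n-1$. It does not depend on $\cT$.
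\end{defin}

For a linear subspace $L\subseteq\pp^n$ we write $\cF_L=\{H\in\cH_P\mid L\subseteq H\}$, and $\mu_L(f)$ denotes the order of vanishing of $f\in S$ along $L$. A \emph{flat} is an intersection of facet hyperplanes, and $\cL(P)$ is the set of non-empty flats, including $\pp^n$. A flat is \emph{facial} if it is the span $\Lambda_G$ of a face $G$, and \emph{residual} otherwise. Set
\[
\nl(L)=|\cF_L|-\codim L,\qquad
\ord_P(L)=\begin{cases}\nl(L)&\text{if $L$ is facial,}\\ \nl(L)+1&\text{if $L$ is residual.}\end{cases}
\]
The arrangement $\cH_P$ is \emph{simple} if no point lies on more than $n$ of its hyperplanes. In that case Kohn and Ranestad \cite{KR20} proved that the adjoint is the only form of its degree that vanishes on all residual flats. Br\"user and Weigert removed the simplicity hypothesis.

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{BW25}}]\label{thm:BW}
Up to scaling, $\adj_P$ is the only form $f$ of degree $d-n-1$ with $\mu_L(f)\ge\ord_P(L)$ for all $L\in\cL(P)$. It suffices to impose these conditions on the set $\cR_0(P)$ of zero-dimensional flats.
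\end{thm}

They observe that the inequalities can be strict, so that the adjoint has singularities which the theorem does not predict. This suggests the following questions.

\begin{prob}
What is the true order of the adjoint along a flat? Which of the conditions in Theorem \ref{thm:BW} are needed? Which forms of higher degree satisfy them?
\end{prob}

Our answers use two notions.

\begin{defin}
For a linear subspace $L\subseteq\pp^n$ put
\[
c_P(L)=\max\{\codim G\mid G\text{ is a face of }P,\ L\subseteq\Lambda_G\},\qquad m_P(L)=|\cF_L|-c_P(L).
\]
A flat $L$ is \emph{primitive} if the convex hull of the vertices $\cF_L$ of $P^\circ$ is not a face of $P^\circ$, but each of its facets is.
\end{defin}

Thus primitive flats correspond to missing faces of $P^\circ$, and they are residual. Every flat satisfies $m_P(L)\ge\ord_P(L)$, with equality for facial and for primitive flats. The difference can be as large as $n-2$ even for a simple arrangement (Example \ref{ex:truncated}). Our first result strengthens both the existence and the uniqueness part of Theorem \ref{thm:BW}.

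\begin{thm}\label{thm:adjoint}
Let $P\subseteq\pp^n$ be any full-dimensional polytope with $d$ facets.
\begin{enumerate}
\item Every non-empty linear subspace $L$ satisfies $\mu_L(\adj_P)\ge m_P(L)$. Equality holds if and only if there is a face $G$ with $L\subseteq\Lambda_G$ and $\codim G=c_P(L)$ whose own adjoint $\adj_G$ does not vanish identically on $L$.
\item A form $f$ of degree at most $d-n-1$ with $\mu_L(f)\ge\ord_P(L)$ for all primitive flats $L$ is a scalar multiple of $\adj_P$.
\end{enumerate}
\end{thm}

We derive this from a description of the solutions in all degrees. They form the \emph{residual ideal}
\[
\cI_P=\{f\in S\mid \mu_L(f)\ge\ord_P(L)\text{ for all }L\in\cL(P)\}.
\]
In Section \ref{sec:prelim} we attach to every face $G$, including $\emptyset$ and $P$, an explicit form $w_G$ of degree $d-\codim G$ and a polynomial subring $S_G\subseteq S$ generated by $\dim G+1$ linear forms. One has $w_\emptyset=n!\adj_P$, and for a vertex $v$ the form $w_v$ is, up to scaling, the numerator of the Wachspress coordinate of $v$.

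\begin{thm}\label{thm:ideal}
Let $P\subseteq\pp^n$ be any full-dimensional polytope with $d$ facets.
\begin{enumerate}
\item We have $\cI_P=\bigoplus_G S_G\,w_G$, where $G$ runs over all faces. Hence, if $P$ has $f_j(P)$ faces of dimension $j$,
\[
\dim(\cI_P)_{d-n-1+e}=\begin{cases}0&\text{if }e<0,\\ 1&\text{if }e=0,\\ \sum_{j=0}^n f_j(P)\binom{e-1}{j}&\text{if }e\ge1.\end{cases}
\]
\item Let $a\colon\cL(P)\to\N_0$ be a function. The conditions $\mu_L(f)\ge a(L)$, $L\in\cL(P)$, define $\cI_P$ if and only if $a(L)\le m_P(L)$ for all $L$, with equality for all primitive $L$. In particular
\[
\cI_P=\bigcap_{L\text{ primitive}}\cI(L)^{\nl(L)+1}
\]
is an irredundant primary decomposition.
\end{enumerate}
\end{thm}

The case $e=0$ is the first sentence of Theorem \ref{thm:BW}. The case $e=1$ says that the Wachspress numerators are a basis of $(\cI_P)_{d-n}$, which was proved for simple arrangements in \cite{KR20}. For simplicial and for simple polytopes the results take the following form.

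\begin{cor}\label{cor:classes}
\begin{enumerate}
\item Let $P$ be simplicial. Then $\cI_P$ is the radical ideal of the union of the intersections $H\cap H'$ of non-adjacent facet hyperplanes, and $\adj_P$ is, up to scaling, the only form of minimal degree vanishing on this union. Moreover $\mu_x(\adj_P)=m_P(x)$ at every point $x$ of every facet hyperplane.
\item Let $P$ be simple and let $L$ be a non-empty linear subspace. An arbitrarily small perturbation of the facet hyperplanes not containing $L$ achieves $\mu_L(\adj_P)=m_P(L)$. For a general simple polytope this equality holds along all flats.
\end{enumerate}
\end{cor}

One would like a combinatorial formula for $\mu_L(\adj_P)$ that is valid for every polytope. There is none: Example \ref{ex:prism} gives two polytopes with the same oriented matroid whose adjoints have different orders along corresponding flats.

We also improve the second sentence of Theorem \ref{thm:BW}. Fix $H_0\in\cH_P$ and a spanning tree $T$ of the graph of $P$ restricted to the vertices outside $H_0$. Call a point of $H_0$ \emph{marked} if it lies on the line spanned by an edge of $T$, or on a residual line through a vertex outside $H_0$.

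\begin{thm}\label{thm:points}
The conditions $\mu_x(f)\ge\ord_P(x)$, $x\in\cR_0(P)$, still determine the adjoint among the forms of degree $d-n-1$ if the order is lowered by one at every point of $\cR_0(P)\cap H_0$ that is neither marked nor a vertex. If $\cH_P$ is simple, what remains is to vanish at $\binom{d-1}{n}-1$ points, which is the least possible number of linear conditions.
\end{thm}

We do not claim that this set of conditions is minimal for non-simple arrangements.

Finally, we show in Theorem \ref{thm:gbc} that the denominator $q$ of any system of rational barycentric coordinates on $P$ lies in $\cI_P$ after homogenization. Hence $\mu_L(q)\ge m_P(L)$. The weaker bound $\mu_L(q)\ge\ord_P(L)$ is stated as a conjecture by Baumbach and Winter \cite[Section 2.7]{BaW26}, who prove it for facial flats and prove $\mu_L(q)\ge1$ for residual ones.\footnote{A comment in the source file of \cite{BaW26} indicates that its authors are aware of an unpublished argument for the conjectured bound.}

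Several ideas below come from earlier work. Dual volumes and iterated residues are the basic tools of \cite{ABL17}, and residues were applied to the uniqueness of the adjoint in \cite{BW25}. The functions $\psi_G$ that we use are equivariant multiplicities of affine toric varieties, and their relations \eqref{eq:div} are those of Brion's presentation of equivariant Chow groups \cite{Bri97}. Decompositions of rational functions by the flats of an arrangement appear in \cite{BV99}. Primary decompositions of ideals generated by all products of a fixed number of linear forms were found in \cite{BTX24}, and de Korte and Yu \cite{dKY26} applied them to partial fractions and adjoints. Those ideals depend only on the arrangement and not on the chamber $P$. For simple arrangements, primitive flats correspond to the primitive collections of toric geometry, which Telen \cite{Tel25} uses to study linear spaces and singularities of the universal adjoint. Singular points of adjoint surfaces at three concurrent residual lines were found in \cite{BKP25}. Our proofs use only standard facts about polytopes, and in particular they reprove Theorem \ref{thm:BW}.

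Section \ref{sec:prelim} fixes notation. Theorem \ref{thm:ideal} is proved in Section \ref{sec:ideal}, and Theorem \ref{thm:adjoint} and Corollary \ref{cor:classes} in Section \ref{sec:mult}. Section \ref{sec:points} treats interpolation at points and Section \ref{sec:gbc} barycentric coordinates. Section \ref{sec:ex} contains the examples.

\section{Preliminaries and Notation}\label{sec:prelim}

We identify projective subspaces of $\pp^n$ with linear subspaces of $\C^{n+1}$, so that $\Lambda_\emptyset$ is the zero subspace and has codimension $n+1$. Both $\emptyset$ and $P$ count as faces, and $G\lessdot F$ means that $G$ is a facet of $F$. Let $C\subseteq\R^{n+1}$ be the cone over $P$ and let $C^\vee=\cone(l_H\mid H\in\cH_P)$ be its dual. We use the following standard facts, see \cite{Zie95}.

\begin{itemize}
\item[(F1)] A flat meets $P$ in a face. For a face $G$ we have $\Lambda_G\cap P=G$, and $\Lambda_G$ is the intersection of the facet hyperplanes containing $G$.
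\item[(F2)] The map $G\mapsto G^\diamond=\cone(l_H\mid G\subseteq H)$ is an inclusion-reversing bijection onto the faces of $C^\vee$, and $\dim G^\diamond=\codim G$.
\item[(F3)] A subspace of codimension two in $\Lambda_F$ lies in the spans of at most two facets of $F$. Indeed, three extreme rays of a pointed cone are linearly independent.
\item[(F4)] In a pointed polyhedral cone every ridge lies in exactly two facets. Any two facets are joined by a chain of facets in which consecutive members share a ridge.
\end{itemize}

For a flat $L$ put $K_L=\cone(l_H\mid H\in\cF_L)$, a cone of dimension $\codim L$. Then $L$ is facial if and only if $K_L$ is a face of $C^\vee$. It is primitive if and only if $K_L$ is not a face of $C^\vee$ but all facets of $K_L$ are.

For a linear subspace $L$ with vanishing ideal $\cI(L)$, the order $\mu_L(f)$ is the largest $k$ with $f\in\cI(L)^k$. It is a valuation. The \emph{pole order} of a rational function is $\rho_L(g/h)=\mu_L(h)-\mu_L(g)$, with $\rho_L(0)=-\infty$. We use the same notation for functions on a linear space containing $L$. With $Q=\prod_{H\in\cH_P}l_H$ we have
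\[
\rho_L(f/Q)=|\cF_L|-\mu_L(f).
\]

We equip $\R^{n+1}$ with the standard inner product and use it to identify vectors with linear forms. For $G\lessdot F$ let $u_{F,G}$ be the real unit vector in $\Lambda_F$ that is orthogonal to $\Lambda_G$ and points to the side of $F$. Put
\[
l_{F,G}=\langle u_{F,G},\cdot\,\rangle,\qquad Q_F=\prod_{G\lessdot F}l_{F,G}.
\]
Let $\pi_G$ be the orthogonal projection onto $\Lambda_G$, extended complex linearly, and let $S_G$ be the ring of polynomials that factor through $\pi_G$. Restriction identifies $S_G$ with the polynomial functions on $\Lambda_G$.

For a cone $K$ generated by some of the $l_H$ and for $x$ in the interior of $C$ we set
\[
\psi_K(x)=\int_K e^{-y(x)}\,dy,
\]
with the Euclidean measure on the span of $K$ and with $\psi_{\{0\}}=1$. A simplicial cone contributes the volume of the parallelepiped on its generators divided by their product. By triangulating, we see that $\psi_K$ is a non-zero rational function, homogeneous of degree $-\dim K$, which is a linear combination of reciprocals of products of distinct $l_H\in K$. In particular $Q\psi_K\in S$, and
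\begin{equation}\label{eq:exact}
\rho_L(\psi_K)=\dim K\qquad\text{if all forms in $K$ vanish on $L$.}
\end{equation}

\begin{defin}
For a face $G$ put $\psi_G=\psi_{G^\diamond}$ and $w_G=Q\psi_G$.
\end{defin}

Then $w_P=Q$ and $w_\emptyset=n!\adj_P$, and $w_G$ is divisible by $l_H$ whenever $G\not\subseteq H$. These definitions only involve a pointed cone in a Euclidean space, so they apply to the cone over any non-empty face $G$. This gives the form $\adj_G$ on $\Lambda_G$ up to scaling. It is a non-zero constant if $G$ is a simplex.

Let $\lambda$ be a linear form in the span of $K$. The divergence theorem for the vector field $e^{-y(x)}\lambda$ on $K$ gives
\begin{equation}\label{eq:divK}
\lambda\,\psi_K=\sum_{K'}\lambda(u_{K'})\,\psi_{K'},
\end{equation}
where $K'$ runs over the facets of $K$ and $u_{K'}$ is the inner unit normal. For $K=G^\diamond$ this reads
\begin{equation}\label{eq:div}
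\lambda\,\psi_G=\sum_{F\gtrdot G}\lambda(u_{F,G})\,\psi_F\qquad\text{for all linear forms $\lambda$ vanishing on $\Lambda_G$.}
\end{equation}

\section{Proof of Theorem \ref{thm:ideal}}\label{sec:ideal}

We first show that all $w_G$ vanish to order $m_P(L)$ along every $L$. We then show that the conditions at the primitive flats force a polynomial to be a combination of the $w_G$, in a unique way. Finally we show that none of these conditions can be weakened.

\subsection{Existence}

For a linear subspace $L$ put $R_L=S[\,l_H^{-1}\mid H\notin\cF_L\,]$. Every $r\in R_L$ satisfies $\rho_L(r)\le0$.

\begin{prop}\label{prop:local}
Let $G$ be a face and $L$ a linear subspace. Then $\psi_G$ is an $R_L$-linear combination of the $\psi_F$ with $G\subseteq F$ and $L\subseteq\Lambda_F$. Consequently
\[
\rho_L(\psi_G)\le\max\{\codim F\mid G\subseteq F,\ L\subseteq\Lambda_F\}\le c_P(L),
\]
and $\mu_L(w_G)\ge m_P(L)$.
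\end{prop}

\begin{proof}
We use induction on $\codim G$. There is nothing to prove if $L\subseteq\Lambda_G$, which includes the case $G=P$. Otherwise (F1) provides $H\in\cH_P$ with $G\subseteq H$ and $L\not\subseteq H$. Apply \eqref{eq:div} with $\lambda=l_H$, divide by the unit $l_H\in R_L$, and use the induction hypothesis. The bound on the pole order follows from \eqref{eq:exact}.
\end{proof}

This argument is a refinement of the use of pulling triangulations in \cite[Section 4.1]{BW25}. In effect we pull all vertices of $P^\circ$ outside $\cF_L$ first.

\subsection{Uniqueness}

\begin{defin}
Let $0\le k\le n+1$. A function $\phi\in Q^{-1}S$ is \emph{$k$-admissible} if there are rational functions $\phi_G$ on $\Lambda_G$, one for each face with $\codim G\le k$, such that $\phi_P=\phi$ and
\begin{itemize}
\item[(R1)] $Q_G\phi_G$ is a polynomial on $\Lambda_G$,
\item[(R2)] $\phi_G=(l_{F,G}\,\phi_F)|_{\Lambda_G}$ whenever $G\lessdot F$.
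\end{itemize}
We call $\phi_G$ the \emph{residue} of $\phi$ at $G$. \emph{Admissible} means $(n+1)$-admissible.
\end{defin}

Every $\phi\in Q^{-1}S$ is $0$-admissible. The admissible functions form an $S$-module, and taking residues is $S$-linear. The next lemma is the main step. It shows that admissibility can only fail at a primitive flat.

\begin{lem}\label{lem:step}
Let $1\le k\le n+1$ and let $\phi$ be $(k-1)$-admissible.
\begin{enumerate}
\item If $\codim G=k$, the right hand side of {\rm(R2)} does not depend on $F$. We denote it by $\phi_G$.
\item If $\codim G\le k$ and $L\subseteq\Lambda_G$, then $\rho_L(\phi_G)\le\rho_L(\phi)-\codim G$.
\item If $\phi$ is not $k$-admissible, then there are a face $G$ of codimension $k$ and a primitive flat $L\subseteq\Lambda_G$ of codimension $k+1$ such that $\phi_G$ has a pole along $L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $k=1$ there is only one choice of $F$. For $k\ge2$, by (F4) applied to $G^\diamond$, it suffices to compare two faces $F_1,F_2\gtrdot G$ that are facets of a common face $E$. Write $\phi_E=g/(l_{E,F_1}l_{E,F_2}R)$, where $g$ is a polynomial and $R$ is the product of the other factors of $Q_E$. By (F3), $R$ does not vanish identically on $\Lambda_G$. Let $\theta$ be the dihedral angle of the cone over $E$ along $G$. Then $l_{E,F_2}=\sin\theta\cdot l_{F_1,G}$ on $\Lambda_{F_1}$, and the same holds with the indices exchanged. Hence both choices give $(g/R)|_{\Lambda_G}/\sin\theta$.

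(2) Let $G\lessdot F$ and write $\phi_F=g/Q_F$. Restricting $g$ to $\Lambda_G$ does not lower its order along $L$. The factor $l_{F,G}$ has order one along $L$, and every other factor of $Q_F$ keeps its order under restriction. Thus $\rho_L(\phi_G)\le\rho_L(\phi_F)-1$. Iterate along a chain from $P$ to $G$.

(3) Let $\codim G=k$ and $G\lessdot F$. By (R2), the poles of $\phi_G$ lie along the flats $\Lambda_G\cap\Lambda_{G'}$, where $G'$ runs over the other facets of $F$. By (F3) these are pairwise distinct, so the poles are simple. If $\phi$ is not $k$-admissible, then some $\phi_G$ therefore has a pole along a flat $L$ of codimension $k+1$ that is not the span of a facet of $G$. Since $L\cap P\subseteq G$, the flat $L$ is residual.

Let $\Sigma$ be the non-empty set of all faces $G$ of codimension $k$ such that $L\subseteq\Lambda_G$ and $\phi_G$ has a pole along $L$. Take $G\in\Sigma$ and any $F\gtrdot G$. By the previous paragraph, exactly one other facet $G'$ of $F$ satisfies $L\subseteq\Lambda_{G'}$. So we can write
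\[
\phi_F=\frac{g}{l_{F,G}\,l_{F,G'}\,R},\qquad R|_L\ne0.
\]
Each of $\phi_G$ and $\phi_{G'}$ has a pole along $L$ if and only if $g|_L\neq0$. Hence $G'\in\Sigma$.

We now dualize. For $G\in\Sigma$, the cone $G^\diamond$ is a face of $C^\vee$ of dimension $k$ contained in the cone $K_L$ of dimension $k+1$. It is therefore a facet of $K_L$. The ridges of $K_L$ inside it are the cones $F^\diamond$ with $F\gtrdot G$. We have just shown that the second facet of $K_L$ through such a ridge again comes from $\Sigma$. By (F4), every facet of $K_L$ equals $G^\diamond$ for some $G\in\Sigma$. Thus $L$ is primitive.
\end{proof}

\begin{cor}\label{cor:admissible}
If $f\in S$ satisfies $\mu_L(f)\ge\ord_P(L)$ for all primitive flats $L$, then $f/Q$ is admissible.
\end{cor}

\begin{proof}
Otherwise let $k$ be minimal such that $\phi=f/Q$ is not $k$-admissible, and take $G$ and $L$ from Lemma \ref{lem:step}(3). The hypothesis says that $\rho_L(\phi)\le\codim L-1=k$. Lemma \ref{lem:step}(2) gives $\rho_L(\phi_G)\le0$, a contradiction.
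\end{proof}

\begin{prop}\label{prop:expansion}
Each $\psi_G$ is admissible. Its residues satisfy $(\psi_G)_G=1$, and $(\psi_G)_F=0$ unless $G\subseteq F$. Every admissible function can be written uniquely as $\sum_Gp_G\psi_G$ with $p_G\in S_G$.
\end{prop}

\begin{proof}
Admissibility follows from Proposition \ref{prop:local} and Corollary \ref{cor:admissible}. Suppose that $G\not\subseteq F$. A face that contains both $G$ and $F$ contains $F$ strictly, so Proposition \ref{prop:local} with $L=\Lambda_F$ gives $\rho_L(\psi_G)<\codim F$. By Lemma \ref{lem:step}(2), the function $(\psi_G)_F$ on $L$ has negative pole order along $L$. So it is zero.

We prove $(\psi_G)_G=1$ by induction on $\codim G$, the case $G=P$ being clear. Choose $F\gtrdot G$, put $\lambda=l_{F,G}$ in \eqref{eq:div}, and take residues at $F$. Only the term of $F$ survives on the right, so $l_{F,G}(\psi_G)_F=1$. Now restrict to $\Lambda_G$.

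Let $\phi\ne0$ be admissible, and let $k$ be the largest codimension of a face with non-zero residue. If $\codim G=k$, then the residues at all facets of $G$ vanish. Hence $Q_G$ divides the polynomial $Q_G\phi_G$, and $\phi_G$ is the restriction of some $p_G\in S_G$. All residues of $\phi-\sum_{\codim G=k}p_G\psi_G$ in codimension at least $k$ vanish. Repeating this step, we arrive at a function whose residue at $P$ vanishes, that is, at zero. This gives the expansion.

Finally, suppose that the $p_G\in S_G$ are not all zero, and choose $F$ of largest codimension with $p_F\ne0$. The residue of $\sum_G p_G\psi_G$ at $F$ is $p_F|_{\Lambda_F}\ne0$. This proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideal}(1)]
Proposition \ref{prop:local}, Corollary \ref{cor:admissible} and Proposition \ref{prop:expansion} give a cycle of inclusions
\begin{equation}\label{eq:chain}
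\begin{aligned}
\sum_GS_Gw_G&\subseteq\{f\mid\mu_L(f)\ge m_P(L)\text{ for all subspaces }L\}\subseteq\cI_P\\
&\subseteq\{f\mid\mu_L(f)\ge\ord_P(L)\text{ for all primitive }L\}\\
&\subseteq\{f\mid f/Q\text{ is admissible}\}\subseteq\sum_GS_Gw_G.
\end{aligned}
\end{equation}
So all these sets are equal, and the sum is direct by Proposition \ref{prop:expansion}. The empty face contributes $\C\adj_P$. A face of dimension $j\ge0$ contributes in degree $d-n-1+e$ the forms of degree $e-1-j$ in $j+1$ variables. This space is zero for $e\le0$ and has dimension $\binom{e-1}{j}$ for $e\ge1$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:ideal}(2)]
Let $J$ be the ideal defined by the conditions $\mu_L(f)\ge a(L)$. If $a\le m_P$ with equality at the primitive flats, then $J=\cI_P$ by \eqref{eq:chain}.

Conversely, assume that $J=\cI_P$. Given a flat $L$, choose a face $G$ with $L\subseteq\Lambda_G$ and $\codim G=c_P(L)$. Then $w_G\in J$, and $\mu_L(w_G)=m_P(L)$ by \eqref{eq:exact}. Hence $a\le m_P$.

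Suppose that $L$ is primitive and $a(L)\le\nl(L)$. The polynomial $f=Q\psi_{K_L}$ has $\mu_L(f)=\nl(L)$ by \eqref{eq:exact}. Since the facets of $K_L$ are faces of $C^\vee$, equation \eqref{eq:divK} shows that $l_Hf\in\cI_P$ for all $H\in\cF_L$. For a flat $L'\not\subseteq L$ we choose $H\in\cF_L$ with $L'\not\subseteq H$ and obtain
\[
\mu_{L'}(f)=\mu_{L'}(l_Hf)\ge a(L').
\]
The product $h=\prod_{H\notin\cF_L}l_H$ vanishes on every flat $L'\subsetneq L$, and $a(L')\le d$. Hence $h^df\in J$. But $\mu_L(h^df)=\nl(L)$, so $h^df\notin\cI_P$. This is a contradiction.

The last assertion follows because powers of a linear prime ideal are primary.
\end{proof}

\section{Multiplicities of the Adjoint}\label{sec:mult}

Let $L$ be a non-empty linear subspace, and let $\cG_L$ be the set of faces $G$ with $L\subseteq\Lambda_G$ and $\codim G=c_P(L)$. No facet of such a face has $L$ in its span. So the residue $\phi_G$ of an admissible function can be restricted to $L$.

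\begin{prop}\label{prop:leading}
An admissible function $\phi$ satisfies $\rho_L(\phi)\le c_P(L)$. Equality holds if and only if $\phi_G|_L\neq0$ for some $G\in\cG_L$.
\end{prop}

\begin{proof}
By Propositions \ref{prop:expansion} and \ref{prop:local} we can write $\phi=\sum_F r_F\psi_F$ with $r_F\in R_L$, where $F$ runs over the faces with $L\subseteq\Lambda_F$. Together with \eqref{eq:exact} this gives the inequality. Let $G\in\cG_L$. None of the faces $F$ in the sum is strictly contained in $G$. Clearing the denominators of the $r_F$ and taking residues at $G$ therefore shows that $\phi_G=r_G|_{\Lambda_G}$.

If all these residues vanish on $L$, then every term of the sum has pole order less than $c_P(L)$. If $\phi_G|_L\ne0$, then $\rho_L(\phi_G)=0$, and Lemma \ref{lem:step}(2) gives $\rho_L(\phi)\ge c_P(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adjoint}]
Part (2) follows from Theorem \ref{thm:ideal}. For part (1) we apply Proposition \ref{prop:leading} to $\psi_\emptyset=n!\adj_P/Q$. It remains to see that $(\psi_\emptyset)_G$ is a non-zero multiple of $\adj_G/Q_G$ for every non-empty face $G$. This function is admissible for the polytope $G$ and is homogeneous of degree $-\dim G-1$. By Proposition \ref{prop:expansion} for $G$, it is a scalar multiple of $\adj_G/Q_G$. It is non-zero because its residue at the empty face is $1$.
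\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classes}]
(1) The residual flats of codimension two are the intersections of two non-adjacent facet hyperplanes. They are primitive, and they have nullity zero by (F3). Suppose that $L$ is primitive of codimension at least three, and take $H\in\cF_L$. The two-dimensional faces of $K_L$ through the ray of $l_H$ span the same space as $K_L$. They are proper faces of $K_L$, hence faces of $C^\vee$, hence dual to facets of the simplex $P\cap H$. So $L$ is an intersection of spans of facets of this simplex and is facial, a contradiction. The first two claims now follow from Theorem \ref{thm:ideal}. If $x$ lies on a facet hyperplane, then $\cG_x$ consists of proper faces. These are simplices, and Theorem \ref{thm:adjoint}(1) gives the last claim.

(2) Choose $G\in\cG_L$ and a non-zero vector $x\in L$. Let $A\in\mathrm{GL}_{n+1}(\R)$ be close to the identity with $A\Lambda_G=\Lambda_G$, and replace every $H\notin\cF_L$ by $AH$. Since $P$ is simple, the face lattice does not change. Neither does $\cF_L$, and so neither does $m_P(L)$. The hyperplanes containing $G$ lie in $\cF_L$, while those that cut out facets of $G$ do not. Thus $G$ is replaced by $AG$, whose adjoint is $\adj_G\circ A^{-1}$. The function $B\mapsto\adj_G(Bx)$ is a non-zero polynomial on $\operatorname{End}(\Lambda_G)$, so it does not vanish on any open set of real endomorphisms. Hence $\adj_G(A^{-1}x)\ne0$ for suitable $A$ arbitrarily close to the identity, and Theorem \ref{thm:adjoint}(1) applies.

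Among polytopes with a simple arrangement, equality along the intersection of a fixed set of facet hyperplanes is therefore a dense condition. It is also open, because $m_P$ is locally constant there and multiplicities are upper semicontinuous. There are only finitely many flats, so the last claim follows.
\end{proof}

\section{Interpolation at Fewer Points}\label{sec:points}

The graph on the vertices outside $H_0$ is connected. Indeed, from each such vertex an edge path along which $l_{H_0}$ increases leads to the face where $l_{H_0}$ is maximal. So the tree $T$ exists. Each line in the definition of the marked points meets $P$ in an edge or a vertex disjoint from $H_0$. Hence the marked points lie in $\cR_0(P)$ and are not vertices.

For a non-zero form $f$ of degree $d-n-1$ and $L\in\cL(P)$ put
\[
\varepsilon(L)=\nl(L)-\mu_L(f)=\rho_L(f/Q)-\codim L.
\]
The following degree count is a version of the one in \cite[Section 5]{BW25}.

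\begin{lem}\label{lem:count}
Assume that $\varepsilon(x)\le0$ for all $x\in\cR_0(P)$. Then $\varepsilon(L)\le0$ for all $L\in\cL(P)$. Call $L$ \emph{tight} if $\varepsilon(L)=0$. A tight flat of dimension $r\ge1$ contains at least $r+1$ tight flats of dimension $r-1$.
\end{lem}

\begin{proof}
Let $L$ be a flat of dimension $r\ge1$, and let $L_1,\dots,L_s$ be the flats of dimension $r-1$ in $L$. The sets $\cF_{L_i}\setminus\cF_L$ partition the non-empty set $\cH_P\setminus\cF_L$. Some partial derivative of $f$ of order $\mu=\mu_L(f)$ restricts to a non-zero form on $L$. This form has degree $d-n-1-\mu$ and vanishes along $L_i$ to order at least $\mu_{L_i}(f)-\mu$. Hence $\sum_i(\mu_{L_i}(f)-\mu)\le d-n-1-\mu$, which rearranges to
\[
\sum_{i=1}^s\bigl(1+\varepsilon(L_i)-\varepsilon(L)\bigr)\ge r+1-\varepsilon(L).
\]
By induction on $r$ we have $\varepsilon(L_i)\le0$. If $\varepsilon(L)\ge1$, then the left hand side is at most $1-\varepsilon(L)$, which is impossible. If $\varepsilon(L)=0$, then at least $r+1$ of the summands equal one.
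\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
Let $W$ be the space of forms of degree $d-n-1$ that satisfy the weakened conditions. It contains $\adj_P$. Let $0\ne f\in W$ and put $\phi=f/Q$. Lemma \ref{lem:count} applies. Marked points are not tight, and every tight point outside $H_0$ is a vertex.

We claim that every tight flat $L\not\subseteq H_0$ is facial, and argue by induction on $r=\dim L$. The case $r=0$ is settled. For $r\ge1$, at least $r$ of the tight hyperplanes of $L$ are not contained in $H_0$, and these are facial. If there are two of them, then $L\cap P$ has dimension $r$ and $L$ is facial. Otherwise $r=1$, the line $L$ passes through a vertex outside $H_0$, and $L\cap H_0$ is tight. Then this point is not marked, so $L$ is not residual. This proves the claim.

Put $h=l_{H_0}^d$. By the claim, $hf$ satisfies the conditions at the primitive flats not contained in $H_0$. Because of the factor $h$, it also satisfies those at the primitive flats in $H_0$. So $h\phi$ is admissible. For faces $G\not\subseteq H_0$ define $\phi_G=h^{-1}(h\phi)_G$. This function depends linearly on $f\in W$ and is homogeneous of degree $-\dim G-1$.

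Fix a vertex $v_0\notin H_0$. The functions $\phi_{v_0}$ lie in a one-dimensional space, and $\phi_{v_0}\ne0$ for $f=\adj_P$. After subtracting a multiple of $\adj_P$, it suffices to show that no $f\ne0$ in $W$ has $\phi_{v_0}=0$. Suppose that $f$ is such a form.

Let $E$ be an edge of $T$ with endpoints $v,w$, and let $x=\Lambda_E\cap H_0$. Since $x$ is marked, $\rho_x(\phi)\le n-1$. Lemma \ref{lem:step}(2), applied to $h\phi$, shows that $\phi_E$ has no pole at $x$. As $\phi_E$ has degree $-2$, it is a scalar multiple of $1/Q_E$. Hence $\phi_v=0$ if and only if $\phi_w=0$. It follows that $\phi_v=0$ for all vertices $v\notin H_0$. By Proposition \ref{prop:leading}, none of these vertices is tight. On the other hand $\pp^n$ is tight, and repeated use of Lemma \ref{lem:count} produces a tight point outside $H_0$. This contradiction proves that $W=\C\adj_P$.

Now let $\cH_P$ be simple, and let $N$ be the number of vertices outside $H_0$. All nullities are zero, and no residual line contains a vertex. The remaining conditions ask for vanishing at the $\binom{d-1}{n}-N$ residual points outside $H_0$ and at the $N-1$ marked points. The space of forms of degree $d-n-1$ has dimension $\binom{d-1}{n}$, so fewer linear conditions cannot cut out a line.
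\end{proof}

For a simple arrangement, the points of $\cR_0(P)$ outside $H_0$ form an interpolation lattice in the sense of Chung and Yao \cite{CY77}. The marked points make up for the unknown values at the vertices.

\section{Denominators of Barycentric Coordinates}\label{sec:gbc}

In this section we regard the vertices of $P$ as vectors in $\R^{n+1}$ with $X_0=1$.

\begin{thm}\label{thm:gbc}
A polynomial $q\in S$ lies in $\cI_P$ if and only if there are polynomials $p_v\in S$, indexed by the vertices, such that $l_H$ divides $p_v$ whenever $v\notin H$, and
\begin{equation}\label{eq:precision}
\lambda\,q=\sum_v\lambda(v)\,p_v\qquad\text{for all linear forms }\lambda.
\end{equation}
\end{thm}

\begin{proof}
The polynomials $q$ with this property form an ideal. To see that it contains $\cI_P$, we apply \eqref{eq:div} to $\lambda-\lambda\circ\pi_G$ and get
\[
\lambda\,w_G=(\lambda\circ\pi_G)\,w_G+\sum_{F\gtrdot G}\lambda(u_{F,G})\,w_F.
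\]
Write $\pi_G=\sum_{v\in G}a_vv$ with linear forms $a_v$, and put $a_v=0$ for $v\notin G$. Write $u_{F,G}=\sum_{v\in F}b_{F,v}v$ with scalars $b_{F,v}$. Then $p_v=a_vw_G+\sum_{F\gtrdot G,\,v\in F}b_{F,v}w_F$ has the required properties for $q=w_G$.

Conversely, let $q$ and $p_v$ be given and put $\phi=q/Q$. We show by induction on $k$ that $\phi$ is $k$-admissible, and that for each face $G$ of codimension $k$ there is an identity
\begin{equation}\label{eq:face}
\lambda\,\phi_G=\sum_{v\in G}\lambda(v)\,\chi_G^v\quad\text{on }\Lambda_G\qquad\text{for all linear forms }\lambda,
\end{equation}
where $\chi^v_G$ is a polynomial divided by a product of linear forms that vanish at $v$. Repeated factors are allowed. For $k=0$ take $\chi^v_P=p_v/Q$.

Let $\codim G=k\ge1$ and choose $F\gtrdot G$. Write the points of $\Lambda_F$ as $y+tu_{F,G}$ with $y\in\Lambda_G$, and expand both sides of \eqref{eq:face} for $F$ as Laurent series in $t$. Since $\phi_F$ has at most a simple pole along $t=0$, the coefficient of $t^{-1}$ on the left is $\lambda\phi_G$. Let $\chi_G^v$ be the coefficient of $t^{-1}$ in $\chi_F^v$. If $v\notin G$, then no factor of the denominator of $\chi_F^v$ is a multiple of $t$, so $\chi^v_G=0$. If $v\in G$, then each factor is either a multiple of $t$ or restricts to a non-zero form on $\Lambda_G$ vanishing at $v$. So $\chi_G^v$ has the required shape, and \eqref{eq:face} holds for $G$.

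If $\phi$ is not $k$-admissible, then by Lemma \ref{lem:step}(3) some $\phi_G$ has a pole along a residual flat $L$ that is a hyperplane in $\Lambda_G$. As in \cite[Section 2]{BaW26}, we choose $\lambda$ to vanish on $L\cap P$ but not on $L$. Only vertices $v\notin L$ then contribute to \eqref{eq:face}. For these, $\chi^v_G$ has no pole along $L$, because a linear form on $\Lambda_G$ that vanishes on $L$ and at $v$ is zero. So $\phi_G$ has no pole along $L$, a contradiction. Hence $\phi$ is admissible, and $q\in\cI_P$ by \eqref{eq:chain}.
\end{proof}

\emph{Rational barycentric coordinates} on $P$ are rational functions $p_v/q$ on $\R^n$ that are non-negative on the interior of $P$ and satisfy \eqref{eq:precision} for all affine functions $\lambda$.

\begin{cor}
If $p_v/q$ are rational barycentric coordinates on $P$, then $\mu_L(q)\ge m_P(L)\ge\ord_P(L)$ for every flat $L$ that meets $\R^n$.
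\end{cor}

\begin{proof}
Equation \eqref{eq:precision} with $\lambda=l_H$ and non-negativity give $l_H(v)|p_v|\le l_H|q|$ on $P$. So $l_H$ divides $p_v$ if $v\notin H$. Homogenize $q$ to some large degree $D$ and all $p_v$ to degree $D+1$. This does not change the order of $q$ along $L$. Now apply Theorem \ref{thm:gbc} and \eqref{eq:chain}.
\end{proof}

\section{Examples and Counterexamples}\label{sec:ex}

\begin{ex}
Let $P$ be the octahedron $|x_1|+|x_2|+|x_3|\le1$. In \cite[Section 6]{BW25} its adjoint quartic is interpolated through twenty points, six of them double. By Corollary \ref{cor:classes} it is the only quartic that contains the $16$ residual lines. Each of the eight points $(\pm1,\pm1,\pm1)$ lies on exactly three facet planes, and these are pairwise non-adjacent. So $\ord_P=1$ but $m_P=2$ there, and we obtain eight further double points.
\end{ex}

\begin{ex}\label{ex:truncated}
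Cut off $n$ vertices of an $n$-simplex by general hyperplanes close to these vertices. The arrangement is simple. The new facets are pairwise disjoint simplices, and their hyperplanes meet in a point $x$ with $\ord_P(x)=1$ and $c_P(x)=1$. By Theorem \ref{thm:adjoint}, the adjoint has multiplicity exactly $n-1$ at $x$. For $n=3$ this is a singular point at three concurrent residual lines, as in \cite{BKP25} and \cite[Section 6]{BW25}.
\end{ex}

\begin{ex}
For the standard cube, the primitive flats are three lines at infinity, of order one, and their three intersection points, of order two. The points are thus embedded components of $\cI_P$. The adjoint is $X_0^2$. It has order two along each line, in agreement with Theorem \ref{thm:adjoint}(1), since the adjoint of a square is its line at infinity. The three double points alone already determine this quadric. So the irredundancy in Theorem \ref{thm:ideal}(2) is a statement about the whole ideal and not about its lowest degree.
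\end{ex}

The last example shows that the geometric condition in Theorem \ref{thm:adjoint}(1) cannot be replaced by a combinatorial one. It is an instance of the degree drop studied in \cite{BFWW25}.

\begin{ex}\label{ex:prism}
With indices modulo six, put
\[
\lambda_j=\cos(j\pi/3)X_1+\sin(j\pi/3)X_2,\qquad l_j=h_jX_0+\lambda_j,
\]
where $h_1=\dots=h_5=1$ and $h_6=1+t$. Let $P_t\subseteq\pp^3$ be the hexagonal prism given by $l_j\ge0$ and $X_0\pm X_3\ge0$. For small $t$, four of these eight forms are dependent exactly if they are four of the $l_j$, or if they are $l_j$, $l_{j+3}$ and $X_0\pm X_3$. So all these prisms have the same oriented matroid.

Decomposing $P_t^\circ$ into pyramids over its facets with apex at the origin shows that $\psi_\emptyset$ is a constant multiple of
\[
\frac{1}{X_0}\left(\frac1{X_0-X_3}+\frac1{X_0+X_3}\right)s=\frac{2s}{X_0^2-X_3^2},\qquad\text{where } s=\sum_{j=1}^6\frac1{l_jl_{j+1}}.
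\]
Hence $\adj_{P_t}$ is a constant multiple of $l_1\cdots l_6\,s$, which does not involve $X_3$. Its order along the flat $L=\{X_0=X_3=0\}$ is the order of $s$ in $X_0$, and this is at least $m_{P_t}(L)=1$. From $\lambda_{j-1}+\lambda_{j+1}=\lambda_j$ and $\lambda_{j+3}=-\lambda_j$ we get
\[
\frac{\partial s}{\partial X_0}\Big|_{X_0=0}=-\sum_{j=1}^6\frac{h_j}{\lambda_{j-1}\lambda_j\lambda_{j+1}}=-\frac{\sum_j(-1)^jh_j}{\lambda_5\lambda_6\lambda_1}=-\frac{t}{\lambda_5\lambda_6\lambda_1}.
\]
Thus $\mu_L(\adj_{P_t})=1$ for small $t\ne0$, whereas $\mu_L(\adj_{P_0})\ge2$.
\end{ex}

\end{document}
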